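\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[textwidth=155mm,textheight=225mm,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\e}{\varepsilon}

\title[Wandering Components of Attracting Skew Products]
{Wandering Fatou Components of Attracting Skew Products:\\ The Role of Asymptotic Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

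\begin{document}

\begin{abstract}
Entire functions with finitely many singular values have no wandering domains. We prove that this theorem fails for attracting skew products, even when every fiber map is an exponential map. If $g(0)=0$ and $0<|g'(0)|<1$, then $(z,w)\mapsto(e^z+c+w,g(w))$ has a wandering Fatou component for a set of parameters $c$ that accumulates on the whole bifurcation locus of the exponential family. In these examples the invariant fiber has no Fatou component at all. Wandering components also occur when $e^z$ is replaced by any entire function of finite type with a finite asymptotic value. On the other hand, if $g'(0)=0$, then the exponential skew products have no wandering component in the basin of the fiber, whatever the parameter.
\end{abstract}
\maketitle

\section{Introduction}

We consider holomorphic skew products of $\CC^2$, written as
\begin{equation}\label{eq:skew}
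F(z,w)=(f(z)+r(z,w),\,g(w)),\qquad r(z,0)=0,\quad g(0)=0.
\end{equation}
The fiber $\{w=0\}$ is invariant and carries the dynamics of $f$. It is \emph{attracting} if $|g'(0)|<1$ and \emph{superattracting} if $g'(0)=0$. Its \emph{basin} is the set of points with $g^n(w)\to0$. A Fatou component $U$ of $f$ is \emph{bulging} if $U\times\{0\}$ lies in the Fatou set of $F$.

Two questions relate the Fatou sets of $f$ and $F$ near an attracting fiber. The first is whether the components of $f$ bulge. Attracting basins, parabolic basins and Siegel disks do \cite{Lilov,Ji20}. Components with unbounded orbits need not, as was shown by Potthink and Raissy \cite{PotR} and analyzed in detail by Potthink \cite{Pot}. The second question is whether $F$ has any \emph{other} Fatou components in the basin. In particular, if the fiber maps belong to a class for which Sullivan's theorem \cite{Sul} holds, can $F$ have a wandering component?

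For polynomials, the published results on attracting fibers all point to a negative answer. Lilov \cite{Lilov} treated superattracting fibers. Peters and Smit \cite{PS} and Ji \cite{Ji20,Ji23} treated attracting fibers under assumptions on $f$ or on $g'(0)$. Ji and Shen \cite{JS} proved that every Fatou component of $(z^d+c(w),\lambda w)$, $0<|\lambda|<1$, near the fiber comes from a Fatou component of $f$, with no hyperbolicity assumption. Peters and Vivas \cite{PV} found wandering Fatou \emph{disks}, but these lie in the Julia set of $F$. The wandering components of Astorg, Buff, Dujardin, Peters and Raissy \cite{ABDPR} require a parabolic fiber. For elliptic fibers, see \cite{PR,Ye2}.

In one variable, Sullivan's theorem extends to entire functions of \emph{finite type}, that is, with finitely many singular values. This is due to Baker and Rippon \cite{BR} for exponential maps, and to Eremenko and Lyubich \cite{EL} and Goldberg and Keen \cite{GK} in general. A proof without quasiconformal maps was recently given by Ye \cite{Ye1}. All Fatou components of a transcendental function of finite type bulge, so the phenomena of \cite{PotR,Pot} do not occur for these functions. It is therefore natural to expect the polynomial results to extend to them.

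The goal of this paper is to show that they do not, and to identify the cause. We begin with the exponential family. Its \emph{bifurcation locus} is the set of parameters near which the functions $c\mapsto f_c^n(c)$, where $f_c(z)=e^z+c$, fail to form a normal family. We call a wandering component \emph{oscillating} if the iterates have both finite and infinite limits on it.

\begin{theorem}\label{thm:exp}
Let $g$ be entire with $g(0)=0$ and $0<|g'(0)|<1$. Every point of the bifurcation locus of the exponential family is a limit of parameters $c$ such that
\[
F_c(z,w)=(e^z+c+w,\;g(w))
\]
has an oscillating wandering Fatou component in the basin of $\{w=0\}$, while the Julia set of $e^z+c$ is $\CC$.
\end{theorem}

For instance, $(e^z+c+w,w/2)$ has a wandering component for suitable $c$. This map is the limit of the maps $((1+z/d)^d+c+w,w/2)$, none of which has a wandering component by \cite{JS}. If $f$ or $r$ may be chosen freely, wandering components are easy to obtain from Runge's theorem. Here $g$ is prescribed, the perturbation is $r=w$, and a single complex number is at our disposal. To our knowledge, no wandering component was known for an attracting skew product whose fiber maps belong to a fixed family of finite type.

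The construction uses only that the exponential has a logarithmic singularity over a finite value and one over $\infty$.

\begin{theorem}\label{thm:finite}
Let $f$ be an entire function of finite type with a finite asymptotic value, and let $g$ be entire with $g(0)=0$ and $0<|g'(0)|<1$. Then there is $c\in\CC$ such that $(f(z)+c+w,\,g(w))$ has an oscillating wandering Fatou component in the basin of $\{w=0\}$.
\end{theorem}

More generally, wandering components appear wherever such an asymptotic value bifurcates. Let $\HH=\{\re\tau>0\}$.

\begin{definition}\label{def:log}
Let $f_c(z)$ be holomorphic in $(c,z)\in\CC^2$. An entire function $v(c)$ is a \emph{persistent logarithmic value} if, locally in $c$, there are constants $\e,R_0>0$ and univalent maps $\varphi_c,\theta_c\colon\HH\to\CC$, depending holomorphically on $c$, such that
\begin{equation}\label{eq:tracts}
f_c(\varphi_c(\tau))=v(c)+\e e^{-\tau},\qquad f_c(\theta_c(\tau))=R_0e^{\tau}.
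\end{equation}
It is \emph{active} at $c_1$ if the functions $c\mapsto f_c^n(v(c))$ do not form a normal family near $c_1$.
\end{definition}

\begin{theorem}\label{thm:active}
Let $v$ be a persistent logarithmic value of $(f_c)$. There is a countable set $\mathcal E\subset\DD$ such that the following holds for every entire $g$ with $g(0)=0$ and $g'(0)\in\DD\setminus(\mathcal E\cup\{0\})$. Each parameter at which $v$ is active is a limit of parameters $c$ for which
\begin{equation}\label{eq:family}
F_c(z,w)=(f_{c+w}(z),\,g(w))
\end{equation}
has an oscillating wandering Fatou component in the basin of $\{w=0\}$.
\end{theorem}

Finally, the hypothesis $g'(0)\ne0$ cannot be dropped: Lilov's theorem does extend to the exponential family.

\begin{theorem}\label{thm:super}
Let $c\in\CC$, let $h$ be entire with $h(0)=0$, and let $g$ be nonconstant and entire with $g(0)=g'(0)=0$. Every Fatou component of $(e^z+c+h(w),\,g(w))$ that meets the basin of $\{w=0\}$ is eventually mapped into a component containing $U\times\{0\}$, where $U$ is a Fatou component of $e^z+c$. In particular, it is not wandering.
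\end{theorem}

Thus the family $(e^z+c+w,g(w))$ contains a map with a wandering component in the basin of its attracting fiber if and only if $g'(0)\neq0$. We do not treat functions of finite type without finite asymptotic values.

The mechanism is as follows. Put $\lambda=g'(0)$. An open set that passes very deep through the tract of $v$ at time $n$ is flattened onto the curve of asymptotic values. The perturbation places it at distance about $|\lambda|^n$ from $v(c)$, and to one side of it. We tune $c$ so that, after a long expansion, this set enters the depths of the tract again, while the orbit of $v(c)$ arrives at the edge of the tract. The set is flattened once more, but no attracting cycle is created. Over a superattracting fiber the flattened set winds around $v(c)$, and the maximum principle forbids this separation.

Repeated returns to a singular curve go back to \cite{PV}, where they take place in individual fibers. Chains of traps obtained by successive adjustments of the map are used by Colli and Vargas \cite{CV} and by Berger and Biebler \cite{BB}. The new point here is that an asymptotic value allows the returns to occur over an open set of fibers.

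\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects the results we use. In Section~\ref{sec:proofs}, Theorems~\ref{thm:exp}, \ref{thm:finite} and~\ref{thm:active} are reduced to one proposition, which is proved in Section~\ref{sec:wandering}. Theorem~\ref{thm:super} is proved in Section~\ref{sec:super}.

\subsection*{Notation}
$D(a,r)$ is an open disk and $\DD=D(0,1)$. For a disk or ball $B$, we write $tB$ for the concentric one with $t$ times the radius. Fatou and Julia sets are denoted by $\F$ and $\J$. The letter $C$ stands for positive constants that may change from line to line.

\section{Preliminaries}\label{sec:prelim}

As in \cite{Pot}, a family of maps into $\CC^2$ is normal if every sequence has a subsequence that converges locally uniformly to a holomorphic map or to infinity. In the basin of an attracting fiber, this is normality of the $z$-coordinates as maps to the Riemann sphere. All our skew products are open maps, so their Fatou sets are completely invariant.

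We refer to \cite{Ber} for standard facts on entire functions. If $f$ is transcendental of finite type, there are $R>0$ and a univalent $\theta\colon\HH\to\CC$ with $f(\theta(\tau))=Re^\tau$. If $v$ is a finite asymptotic value, there is also a univalent $\varphi\colon\HH\to\CC$ with $f(\varphi(\tau))=v+\e e^{-\tau}$. Then $v+c$ is a persistent logarithmic value of $f+c$. Indeed, for $R_0>R+|c|$ we may take
\begin{equation}\label{eq:translation}
\varphi_c=\varphi,\qquad\theta_c(\tau)=\theta\bigl(\log((R_0e^\tau-c)/R)\bigr).
\end{equation}

\begin{theorem}[\cite{EL,GK}]\label{thm:EL}
Every Fatou component of a transcendental entire function of finite type is eventually mapped into an attracting basin, a parabolic basin or a Siegel disk.
\end{theorem}

\begin{theorem}[\cite{Lilov,Ji20}; see also \cite{Pot}]\label{thm:bulge}
If the invariant fiber of \eqref{eq:skew} is attracting, then the basins of finite attracting cycles, the parabolic basins and the Siegel disks of $f$ are bulging.
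\end{theorem}

\begin{theorem}[\cite{BKZ}]\label{thm:BKZ}
The Julia set of an entire function with a logarithmic tract over $\infty$ has Hausdorff dimension greater than $1$.
\end{theorem}

The same bound then holds in every open set that meets the Julia set, because the forward images of such a set omit at most one point.

The first assertion of the next lemma is Nevanlinna's theorem on totally ramified values. The second follows from it by Zalcman's rescaling lemma \cite{Zal} and Hurwitz's theorem.

\begin{lemma}\label{lem:simple}
A nonconstant entire function takes every value, with at most two exceptions, at some noncritical point. If holomorphic functions $h_n$ do not form a normal family near $t_0$, and $p_1,p_2,p_3$ are holomorphic with distinct values at $t_0$, then every neighborhood of $t_0$ contains a simple zero of some $h_n-p_i$.
\end{lemma}

Lastly, we need the following facts on univalent maps.

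\begin{lemma}\label{lem:univalent}
There are $K\ge1$ and a compact set $Q\subset\HH$ with the following property. Let $\varphi\colon\HH\to\CC\setminus\{a\}$ be univalent, and put $\rho(\sigma)=|\varphi'(\sigma)|\re\sigma$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\rho(\sigma)\le4|\varphi(\sigma)-a|$;
\item for each $\sigma\in\HH$ there is $t\in[\im\sigma,\im\sigma+\re\sigma]$ such that $|\varphi(\tau)-\varphi(\sigma)|\le K\rho(\sigma)$ whenever $|\im\tau-t|\le4\re\tau\le4\re\sigma$;
\item for each $R>0$ there is $\sigma\in RQ$ with $\rho(\sigma)\le|\varphi(\sigma)-a|/(200K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Koebe's one-quarter theorem.

For (b), normalize so that $\sigma=1$, $\varphi(1)=0$, $\varphi'(1)=1$, and pass to the unit disk. Normalized univalent functions form a bounded subset of the Hardy space $H^{1/4}$ \cite[Chapter 3]{Dur}. Their nontangential maximal functions are therefore bounded in $L^{1/4}$ \cite[Chapter II]{Gar}. Hence each of these is bounded by an absolute constant at some point of a given arc.

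For (c), the functions $(\varphi(R\tau)-a)/(\varphi(R)-a)$ lie in a compact family of zero-free functions $\psi$, namely those with $\psi(1)=1$ that are univalent or constant. For each of them, $\inf_\HH|\psi'/\psi|\re\tau=0$. Otherwise $\psi/\psi'$ would be holomorphic and tend to $0$ along the imaginary axis, and so would vanish identically. Compactness gives $Q$.
\end{proof}

\section{Proof of Theorems~\ref{thm:exp}, \ref{thm:finite} and~\ref{thm:active}}\label{sec:proofs}

Let $v$ be a persistent logarithmic value of $(f_c)$. Suppose that $f=f_{c_0}$ maps $v(c_0)$ in $m_0$ steps to a repelling periodic point $p$. Write $v_i=f^i(v(c_0))$ and $\dot f=\partial_cf_c|_{c=c_0}$, and set
\begin{equation}\label{eq:beta}
\beta(t)=(f^{m_0})'(v_0)\,v'(c_0)+\sum_{i=1}^{m_0}(f^{m_0-i})'(v_i)\dot f(v_{i-1})\,t^i+\sum_{i>m_0}\frac{\dot f(v_{i-1})}{(f^{i-m_0})'(p)}\,t^i .
\end{equation}
This series converges near $\overline\DD$. Its $i$th coefficient is the effect of changing the parameter at step $i$ only. In particular, $\beta(1)$ is the derivative at $c_0$ of $f_c^{m_0}(v(c))-p_c$, where $p_c$ is the continuation of $p$.

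All three theorems follow from the next statement, which we prove in Section~\ref{sec:wandering}.

\begin{proposition}\label{prop:main}
Let $\lambda=g'(0)\in\DD\setminus\{0\}$. Suppose that $|p|>R_0$, where \eqref{eq:tracts} holds near $c_0$, and that $\beta(1)\beta(\lambda)\ne0$. Then there are parameters $c$ arbitrarily close to $c_0$ such that:
\begin{enumerate}
\item the map \eqref{eq:family} has an oscillating wandering Fatou component in the basin of $\{w=0\}$;
\item the orbit of $v(c)$ under $f_c$ is unbounded;
\item $c$ is a limit of parameters at which $v$ is eventually mapped to a repelling cycle.
\end{enumerate}
If $p$ is a fixed point whose multiplier is nonreal and of modulus greater than $4$, then $c$ can be chosen outside any given countable union of compact embedded $C^1$ arcs.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:active}]
Let $v$ be active at $c_1$. Repelling periodic points are dense in the unbounded set $\J(f_{c_1})$, so we can follow three of them, of modulus greater than $R_0$, near $c_1$. By Lemma~\ref{lem:simple}, there are parameters $c_0$ as above, arbitrarily close to $c_1$, with $|p|>R_0$ and $\beta(1)\neq0$.

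Choose countably many such $c_0$ whose closure contains all active parameters. Let $\mathcal E$ be the set of zeros in $\DD$ of the corresponding functions $\beta$. This set is countable, and Proposition~\ref{prop:main} applies when $\lambda\notin\mathcal E\cup\{0\}$.
\end{proof}

For the exponential family there are no exceptional multipliers. The proof is the transfer operator argument of Levin \cite{Lev}; see also \cite{LPS}.

\begin{lemma}\label{lem:levin}
If $f_c(z)=e^z+c$ and $v(c)=c$, then $\beta(\lambda)\ne0$ for $0<|\lambda|<1$.
\end{lemma}

\begin{proof}
Put $r_i=\lambda^i/(f^i)'(c_0)$, so that $\beta(\lambda)=(f^{m_0})'(c_0)\sum_{i\ge0}r_i$. Suppose that this sum vanishes. The orbit of $c_0$ is finite and never returns to $c_0$. Hence $H(x)=\sum_{i\ge0}r_i/(x-v_i)$ is a rational function with simple poles and with residue $1$ at $c_0$. The partial fraction expansion of $\coth$ gives
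\[
\sum_{f(x)=y}\frac{H(x)}{f'(x)^2}
=\frac1{(y-c_0)^2}\sum_{i\ge0}\frac{r_ie^{v_i}}{y-v_{i+1}}
=\sum_{i\ge0}\frac{r_{i+1}}{\lambda}\Bigl(\frac1{y-v_{i+1}}-\frac1{y-c_0}\Bigr)
=\frac{H(y)}\lambda ,
\]
where $\sum r_i=0$ is used in each step. The second expression shows that $H(y)=O(|y|^{-3})$, so $H$ is integrable on $\CC$. A change of variables yields $|\lambda|^{-1}\int|H|\le\int|H|$. Thus $H=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The map $e^z+c$ has fixed points with multipliers asymptotic to $2\pi il$ as $l\to\infty$. Use three of these in the proof of Theorem~\ref{thm:active}. By Lemma~\ref{lem:levin}, all of Proposition~\ref{prop:main} applies at the resulting parameters $c_0$.

Consider the parameters having an indifferent cycle, with multiplier different from $1$, whose continuation has nonconstant multiplier. They are covered by countably many compact analytic arcs, and we choose $c$ outside these arcs.

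The only singular orbit of $f_c$ is unbounded, so there is no attracting or parabolic cycle. A Siegel cycle would have locally constant multiplier, by the choice of $c$. This is impossible by (3), since all cycles of a postsingularly finite exponential map are repelling. Theorem~\ref{thm:EL} now gives $\J(f_c)=\CC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $v$, $\theta$ and $R$ be as in Section~\ref{sec:prelim}. We look for $c_0$ such that $f+c_0$ maps $v+c_0$ to a fixed point, with large derivatives at both points.

Choose $a\notin\theta(\HH)$ and let $\Lambda=\log((\theta-a)/R)$. Then $|\Lambda'(\sigma)|\le4/\re\sigma$. For fixed $X_0>0$, the points $\theta(X_0+2\pi il)$ are distinct preimages of one value, so they tend to $\infty$ with $l$. By the intermediate value theorem, there are arbitrarily large $X$ and integers $l$ with $\re\Lambda(X+2\pi il)=X$. Choose the branch of $\Lambda$ so that $|\Lambda(X+2\pi il)-X|\le\pi$.

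On the disk $|\sigma-X|\le4$ we have $\theta(\sigma)=O(X^4)$ and $\Lambda(\sigma+2\pi il)=\Lambda(X+2\pi il)+o(1)$ as $X\to\infty$. By Rouch\'e's theorem, this disk contains a solution of
\[
\sigma=\Lambda(\sigma+2\pi il)+\log\Bigl(1+\frac{a+v-\theta(\sigma)}{\theta(\sigma+2\pi il)-a}\Bigr).
\]
Put $v_0=\theta(\sigma)$, $c_0=v_0-v$ and $p=\theta(\sigma+2\pi il)$. The equation says that $Re^\sigma=p-c_0$. Hence $f+c_0$ maps both $v_0$ and $p$ to $p$. Moreover,
\[
|f'(v_0)|\ge\frac{R|e^\sigma|\re\sigma}{4|v_0-a|}\to\infty,\qquad
|f'(p)|\ge\frac{R|e^\sigma|\re\sigma}{4|p-a|}\to\infty .
\]
So for large $X$ the function $\beta(t)=f'(v_0)+t/(1-t/f'(p))$ has no zero in $\overline\DD$. Also $|p|>R+|c_0|+1$, and we may take $R_0=R+|c_0|+1$ in \eqref{eq:translation}. Proposition~\ref{prop:main} applies.
\end{proof}

\section{Wandering Domains}\label{sec:wandering}

In this section we prove Proposition~\ref{prop:main}. Let $w=\ell(u)$ linearize $g$ near $0$, so that
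\[
F_c(z,u)=(f_{c+\ell(u)}(z),\lambda u).
\]
We write $P(c_*,s)=D(c_*,s)\times D(0,s)$.

\begin{definition}
A \emph{branch of length $m$} is a holomorphic function $\Gamma(c,u,\zeta)$, defined on the product of some $P(c_*,s)$ with a disk, such that
\[
F_c^m(\Gamma(c,u,\zeta),u)=(\zeta,\lambda^mu).
\]
Its composition with a branch $G$ is $(\Gamma*G)(c,u,\zeta)=\Gamma(c,u,G(c,\lambda^mu,\zeta))$.
\end{definition}

Branches are univalent in $\zeta$, and lengths add under composition. By the implicit function theorem, each local inverse of an iterate of $f=f_{c_0}$ extends to a branch for $(c,u)$ near $(c_0,0)$.

Let $q$ be the least multiple of the period of $p$ for which $\mu=(f^q)'(p)$ satisfies $|\mu|>4$, and put $\mu_c=(f_c^q)'(p_c)$. Fix a small disk $B$ centered at $p$, of diameter less than $1$. For $(c,u)$ near $(c_0,0)$, the local inverse of $f^q$ at $p$ gives a branch $L$ of length $q$, defined near $\overline B$, with values in $\frac12B$ and $|\partial_\zeta L|\le1/3$. Let $\chi_c$ be the Koenigs coordinate on $B$, so that
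\[
\chi_c(p_c)=0,\qquad\chi_c'(p_c)=1,\qquad\chi_c(L(c,0,\zeta))=\chi_c(\zeta)/\mu_c .
\]
The powers $L^j=L*\dots*L$ converge uniformly, with their first derivatives, to a function $\Sigma(c,u)$. Its graph is the local stable manifold of $(p_c,0)$. Fix $C_1\ge1$ such that $|\partial_cL^j|+|\partial_uL^j|\le C_1/2$ for all $j$.

Define $V$ near $(c_0,0)$ by
\[
(V(c,\lambda^{m_0+1}u),\lambda^{m_0+1}u)=F_c^{m_0}\bigl(v(c+\ell(u)),\lambda u\bigr).
\]
The graph of $V(c,\cdot)$ is the $m_0$th image of the curve of asymptotic values, and $V(c_0,0)=p$. By the chain rule, the terms of \eqref{eq:beta} with $i\le m_0$ give the derivatives of $V$, and the remaining terms give those of $-\Sigma$. Thus, at $(c_0,0)$,
\[
\partial_c(V-\Sigma)=\beta(1)=:b,\qquad\partial_u(V-\Sigma)=\ell'(0)\lambda^{-m_0-1}\beta(\lambda).
\]
Both numbers are nonzero, and we choose $\ell'(0)$ so that the second equals $1$.

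With $K$ from Lemma~\ref{lem:univalent}, put
\[
\kappa=\frac1{1000K},\qquad\delta=\frac1{10}\min\Bigl\{1,\frac{\log(1/|\lambda|)}{\log|\mu|}\Bigr\}.
\]
Fix $0<\eta<\min\{\kappa,|b|\}/10$, small in terms of $b$ and $\mu$. The orbit of the wandering component will visit infinitely many of the open sets
\[
W_n(c)=\{(z,u):|u-\lambda^n|<\kappa|\lambda|^n,\ |z-V(c,u)|<\kappa|\lambda|^n\}.
\]

\begin{definition}\label{def:prepared}
Let $s=|\lambda|^{(1-\delta)n}$, let $\Gamma\colon P(c_*,s)\times B\to B$ be a branch of length $m$, and put $E=V-\Gamma$. The pair $(c_*,\Gamma)$ is \emph{$n$-prepared} if
\begin{enumerate}[label=(P\arabic*)]
\item $E(c_*,0,p_{c_*})=0$;
\item $m\le2n$ and $|\partial_\zeta\Gamma(c_*,0,p_{c_*})|\ge\max\{s,|\mu|^{-2m}\}$;
\item $|\partial_cE-b|+|\partial_uE-1|+C_1|\partial_\zeta\Gamma|\le\eta$ on $P(c_*,s)\times B$.
\end{enumerate}
\end{definition}

By (P1), the map $f_{c_*}$ sends $v(c_*)$ to $p_{c_*}$ in $m_0+m$ steps. The following lemma is the inductive step of the construction.

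\begin{lemma}\label{lem:step}
There are a neighborhood $N$ of $c_0$, a constant $C$ and numbers $M_n\to\infty$ such that the following holds for all large $n$. If $(c_*,\Gamma)$ is $n$-prepared and $c_*\in N$, then there is an $n'$-prepared pair $(c',\widetilde\Gamma)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $n'\ge(1+4\delta)n$ and $|c'-c_*|\le n^C|\lambda|^n$;
\item if $|c-c'|\le|\lambda|^n/n$, then $F_c^{n'-n}(W_n(c))\subset W_{n'}(c)$, and the orbits of $(V(c,0),0)$ and of all points of $W_n(c)$ visit $\{|z|\ge M_n\}$.
\end{enumerate}
If $\mu$ is not real, there are three such choices whose parameters $c'$ form a triangle with sides at least $|\lambda|^n/C$ and angles at least $1/C$.
\end{lemma}

We first show how the proposition follows.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix a large $j_0$. Then $(c_0,L^{j_0})$ is $n_0$-prepared for all large $n_0$. Repeated use of Lemma~\ref{lem:step} gives $n_k$-prepared pairs $(c_k,\Gamma_k)$. By (i), if $n_0$ is large, the $c_k$ stay in $N$ and converge to a parameter $c$, as close to $c_0$ as we wish, with
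\begin{equation}\label{eq:limit}
|c-c_{k+1}|\le|\lambda|^{n_k}/n_k\qquad(k\ge0).
\end{equation}
Assertion (3) follows from (P1), and (2) follows from (ii). Also by (ii), every point of $W=W_{n_0}(c)$ has an unbounded orbit, and
\begin{equation}\label{eq:return}
F_c^{n_k-n_0}\to\xi:=(V(c,0),0)\quad\text{on }W.
\end{equation}

Take two distinct repelling periodic points of $f_c$. Their local stable manifolds are graphs $z=\Sigma_1(u)$ and $z=\Sigma_2(u)$. An orbit $(z_n,u_n)$ starting in $W$ is unbounded, so it meets neither graph. For large $n$, the functions $(z_n-\Sigma_1(u_n))/(\Sigma_2(u_n)-\Sigma_1(u_n))$ therefore omit $0$ and $1$. By Montel's theorem, $W$ lies in a Fatou component $\Omega$. The convergence \eqref{eq:return} extends to $\Omega$, so $\Omega$ lies in the basin of the fiber. The iterates have both finite and infinite limits on $\Omega$.

Suppose that $F_c^i(\Omega)$ and $F_c^{i+j}(\Omega)$ lie in the same component $\Omega'$, with $j\ge1$. The maps $F_c^{n_k-n_0-i}$ converge to $\xi$ on the open set $F_c^i(W)$, and hence on $\Omega'$. Evaluating them on $F_c^{i+j}(W)$ gives $F_c^j(\xi)=\xi$. This contradicts (2), so $\Omega$ is wandering.

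For the last assertion, we have $q=1$ and $\mu$ is not real. A compact embedded $C^1$ arc is almost straight at small scales. At any sufficiently late step, one of the three choices of $c_{k+1}$ is thus at distance at least $|\lambda|^{n_k}/C$ from the arc. By \eqref{eq:limit}, this choice keeps $c$ off the arc. We treat the given arcs one after another.
\end{proof}

The proof of Lemma~\ref{lem:step} uses three kinds of branches. The first kind rescales and rotates by an almost arbitrary factor. The argument with homoclinic orbits below is of the type used by Eremenko and van Strien \cite{EvS}, following Ledrappier.

\begin{lemma}\label{lem:adjust}
There are finitely many branches $A_i$, defined near $(c_0,0)\times\overline B$ with values in $\frac12B$, and nonzero numbers $\alpha_i,\alpha_i'$, such that the following holds for $c$ near $c_0$. The function $a_i=\chi_c\circ A_i(c,0,\cdot)$ satisfies
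\[
\Bigl|\frac{a_i(\zeta)-a_i(\zeta')}{\alpha_i(\chi_c(\zeta)-\chi_c(\zeta'))}-1\Bigr|<\eta,\qquad
\Bigl|\frac{a_i(\zeta)}{\alpha_i'}-1\Bigr|<\eta\qquad(\zeta\ne\zeta'\in B).
\]
Moreover, for every sufficiently small $\alpha\ne0$ there are $i$ and $j\ge0$ with $|\mu_c^{-j}\alpha_i/\alpha-1|<\eta$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the entire extension of $\chi_{c_0}^{-1}$, so that $\Psi(\mu t)=f^q(\Psi(t))$. Put
\[
Z=\{t\ne0:\Psi(t)=p,\ \Psi'(t)\ne0\}.
\]
Then $\mu Z\subset Z$. By \eqref{eq:tracts}, every point of modulus greater than $R_0$ has simple preimages under $f$ tending to $\infty$. Hence $p$ has infinitely many simple preimages under $f^q$. Apply Lemma~\ref{lem:simple} to three of them and to the functions $\Psi(\mu^nt)$. It shows that the closure $X$ of $\bigcup_{n\ge0}\mu^{-n}Z$ contains $\Psi^{-1}(\J(f))$. By Theorem~\ref{thm:BKZ}, $X$ has dimension greater than $1$ in every neighborhood of $0$.

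Let $H$ be the closure of $\Psi'(Z)$ in the torus $\CC^*/\mu^\ZZ$. We claim that $H$ is the whole torus. For $t\in Z$, let $\gamma_t$ be the germ with $\gamma_t(0)=t$ and $\Psi\circ\gamma_t=\Psi$. Then $\Psi(\mu^n\gamma_t(x))=\Psi(\mu^nx)$. If $t'\in Z$ and $x=\mu^{-n}t'$ is small, it follows that $t''=\mu^n\gamma_t(x)\in Z$ and
\[
\Psi'(t'')=\Psi'(t')/\gamma_t'(x).
\]
As $n\to\infty$, the right-hand side tends to $\Psi'(t')\Psi'(t)$. So $H$ is a closed subsemigroup of a compact group, and hence a subgroup. The same identity now shows that $\gamma_t'(x)\in H$ for all $x\in X$ near $0$.

Suppose that $H$ is a proper subgroup, hence a finite union of points or circles. The dimension of $X$ then forces every $\gamma_t'$ to be constant. Thus $Z$ lies in the orbit of $0$ under the group of affine symmetries of $\Psi$. Since $\Psi$ is entire and nonconstant, this is a discrete group of isometries without two independent translations. Therefore $Z$ lies in a strip. As $\mu Z\subset Z$, the number $\mu$ is real and $Z$ lies on a line through $0$. Then so does $X$, a contradiction. This proves the claim.

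For $t\in Z$ and large $k,k'$, the map $x\mapsto\mu^{-k}\gamma_t(\mu^{-k'}x)$ represents an inverse branch of $f^{q(k+k')}$ on $\overline B$ in the coordinate $\chi_{c_0}$. Up to a relative error that tends to $0$ as $k'\to\infty$, its value is $\mu^{-k}t$ and its difference quotients are $\mu^{-k-k'}/\Psi'(t)$. By the claim, finitely many of the latter numbers approximate every point of some annulus $\{r\le|\alpha|\le|\mu|^2r\}$ with relative error less than $\eta/2$. The corresponding branches have the required properties for $c$ near $c_0$.
\end{proof}

We next record some estimates for the tracts, all uniform for $c$ near $c_0$. By Koebe's distortion theorem, $\varphi_c$ and $\theta_c$ each omit a value of modulus at most $C$, and
\begin{equation}\label{eq:poly}
|\psi_c(\tau)|+|\partial_c\psi_c(\tau)|+|\psi_c'(\tau)|+|\psi_c'(\tau)|^{-1}\le C|\tau|^C
\qquad(\re\tau\ge1,\ \psi=\varphi,\theta).
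\end{equation}
The bound on $\partial_c\psi_c$ follows from Cauchy's estimate.

Both maps tend uniformly to $\infty$ as $\re\tau\to\infty$. For $\theta_c$ this is clear. For $\varphi_c$, suppose that $c_k\to c$, $\re\tau_k\to\infty$ and $\varphi_{c_k}(\tau_k)\to y\in\CC$. Take a circle around $y$ on which $f_c\ne v(c)$. For large $k$, the curve $\varphi_{c_k}(\tau_k+i\mathbb R)$ cannot cross it. The circle would then enclose infinitely many preimages of one point, which is impossible.

The second kind of branch connects $B$ to a distant point at polynomial cost.

\begin{lemma}\label{lem:descent}
For $c_*$ near $c_0$ and $|y|$ large, there is a branch
\[
\Xi\colon P(c_*,1/|y|)\times D(y,|y|/2)\to\tfrac12B
\]
of length at most $C\log|y|$, with $|\partial_\zeta\Xi(c_*,0,y)|\ge|y|^{-5}$.
\end{lemma}

\begin{proof}
Consider the inverse branch $I_c(\zeta)=\theta_c(\log(\zeta/R_0))$ of $f_c$ on $D(y,|y|/2)$, with the principal logarithm at $y$. By \eqref{eq:poly} and Lemma~\ref{lem:univalent}(a), there is $R_1$ such that for $|y|\ge R_1$,
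\[
|I_c|\le|y|^{1/2},\qquad|y|^{-2}\le|I_c'|\le\tfrac12,\qquad|I_c-I_c(y)|\le|I_c(y)|/8 .
\]
Increase $R_1$ so that every point of modulus at least $R_1$ has a simple preimage under $\Psi$, using Lemma~\ref{lem:simple}. Choose $R_2>R_1$ such that $|y|\ge R_2$ implies $|I_c(y)|\ge R_1$.

Starting from $y_0=y$, apply these inverse branches with $c=c_*$ until the resulting point $y_k$ lies in the annulus $R_1\le|z|\le R_2$. Then $k\le C\log|y|$, and $k\to\infty$ as $y\to\infty$. The derivative of the composition has modulus at least $\prod_{i<k}|y_i|^{-2}\ge|y|^{-4}$.

Changing the parameter by $O(1/|y|)$ changes each of these maps by $O(|y|^{-1/2})$. So for $(c,u)\in P(c_*,1/|y|)$, the $i$th map still sends $D(y_i,|y_i|/2)$ into $D(y_{i+1},|y_{i+1}|/4)$. The composition is therefore a branch. By the Schwarz lemma and $|I_c'|\le1/2$, its values are within $o(1)$ of $y_k$ as $y\to\infty$.

By the choice of $R_1$, each point of the annulus has a neighborhood on which some branch with values in $\frac12B$ is defined. Finitely many of these neighborhoods cover the annulus. Composing with one of these branches gives $\Xi$.
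\end{proof}

The third kind of branch leads from the edge of the tract of $v$ back to $B$. The point $v(c_0)$ lies in the perfect set $\J(f)$. By Lemma~\ref{lem:simple}, applied to three simple preimages of $p$, there is $\tau_0$ with $\re\tau_0\ge2$ such that $v(c_0)+\e e^{-\tau_0}$ is a simple preimage of $p$ under an iterate of $f$. Compose the corresponding branch with a high power of $L$. We obtain a branch $S$, defined near $(c_0,0)\times\overline B$, of the form
\[
S(c,\lambda u,\zeta)=v(c+\ell(u))+\e e^{-\tau(c,u,\zeta)},\qquad|\tau-\tau_0|\le\tfrac12 .
\]
For $l\in\ZZ$ put
\[
T_l(c,u,\zeta)=\varphi_{c+\ell(u)}\bigl(\tau(c,u,\zeta)+2\pi il\bigr).
\]
This is a branch whose length does not depend on $l$.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
All constants and all $o(1)$ terms below are independent of the prepared pair. Write $p_*,\mu_*,\chi$ for $p_{c_*},\mu_{c_*},\chi_{c_*}$, and put $D=\partial_\zeta\Gamma(c_*,0,p_*)$. We take $N$ so small that the preceding statements apply, $|\mu_*/\mu-1|<\eta$ and $4<|\mu_*|\le|\mu|^{3/2}$.

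\medskip\noindent\emph{Step 1: two points of the tract.}
Apply Lemma~\ref{lem:univalent}(c) to $\varphi_{c_*}$ with $R=n^2$. We obtain $\sigma$ with $n^2/C\le\re\sigma\le|\sigma|\le Cn^2$. Put $y=\varphi_{c_*}(\sigma)$ and $\rho=\rho(\sigma)$. Then $|y|\to\infty$ with $n$, and
\[
n^{-C}\le\rho\le\frac{|y|}{100K}\le n^C .
\]
By Lemma~\ref{lem:univalent}(b), there is $l$ with $|l|\le Cn^2$ such that $T=T_l$ satisfies $|T(c_*,0,\cdot)-y|\le K\rho$ on $B$. Since $s$ is exponentially small in $n$, \eqref{eq:poly} shows that $T$ maps $P(c_*,s)\times B$ into $\Delta=D(y,|y|/4)$.

Put $x=T(c_*,0,p_*)$. By Koebe's theorem, $\varphi_{c_*}(D(\sigma,\frac12\re\sigma))$ contains $D(y,\rho/8)$. It does not contain $x$, so
\begin{equation}\label{eq:xy}
\rho/8\le|x-y|\le K\rho .
\end{equation}
By \eqref{eq:poly}, we also have
\begin{equation}\label{eq:deep}
D(y,\rho/20)\subset\varphi_{\hat c}\bigl(\{\re\tau\ge n^2/C\}\bigr)\qquad\text{whenever }\hat c=c_*+O(s).
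\end{equation}
Let $\Xi$ be the branch given by Lemma~\ref{lem:descent} for $c_*$ and $y$, and put
\[
t=\chi(\Xi(c_*,0,y))-\chi(\Xi(c_*,0,x)).
\]
Then $n^{-C}\le|t|\le C$, by \eqref{eq:xy} and the distortion theorem.

\medskip\noindent\emph{Step 2: matching the scale $\lambda^n$.}
By (P2), $|\lambda^n/(Dt)|\le n^C|\lambda|^{\delta n}$. Lemma~\ref{lem:adjust} gives $i$ and $j$ with
\begin{equation}\label{eq:match}
|D\mu_*^{-j}\alpha_it/\lambda^n-1|<\eta .
\end{equation}
Since $s\le|D|\le1$, it follows that
\begin{equation}\label{eq:j}
|\lambda|^n/C\le|D\mu_*^{-j}|\le n^C|\lambda|^n,\qquad n/C\le j\le Cn .
\end{equation}
On $P(c_*,s)\times\Delta$ and on $P(c_*,s)\times B$ respectively, define
\[
\widehat\Gamma=\Gamma*L^j*A_i*\Xi,\qquad\widetilde\Gamma=\widehat\Gamma*T .
\]
Put $\widehat E=V-\widehat\Gamma$ and $\widetilde E=V-\widetilde\Gamma$. The lengths of these branches satisfy $m+j\le\widehat m\le Cn$ and $\widehat m\le\widetilde m\le\widehat m+C$.

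The first derivatives of $A_i*\Xi$ and $A_i*\Xi*T$ are at most $n^C$, while $|\partial_\zeta L^j|\le3^{-n/C}$. Hence both new branches have the form $\Gamma*G$ with
\[
|\partial_cG|+|\partial_uG|+C_1|\partial_\zeta G|\le C_1/2+o(1)\le C_1 .
\]
By the chain rule, both satisfy the inequality in (P3).

The map $\Gamma(c_*,0,\chi^{-1}(\cdot))$ is univalent on a fixed disk around $0$, where its derivative is $D$. We evaluate it at points of size $O(|\mu_*|^{-j})$. So Lemma~\ref{lem:adjust} and \eqref{eq:match} give
\begin{equation}\label{eq:gap}
|\widehat\Gamma(c_*,0,y)-\widehat\Gamma(c_*,0,x)-\lambda^n|\le\kappa|\lambda|^n .
\end{equation}

\medskip\noindent\emph{Step 3: the new parameter.}
In the same way, (P1) gives $\widetilde E(c_*,0,p_*)=-D\mu_*^{-j}\alpha_i'(1+O(\eta))$. On $D(c_*,s)$, the derivative of $c\mapsto\widetilde E(c,0,p_c)$ is within $\eta+o(1)$ of $b$. By Rouch\'e's theorem, this function has a zero $c'$ with
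\begin{equation}\label{eq:cprime}
c'-c_*=b^{-1}D\mu_*^{-j}\alpha_i'(1+O(\eta)).
\end{equation}
The implied constant depends only on $b$. By \eqref{eq:j}, $|c'-c_*|\le n^C|\lambda|^n$, which is exponentially smaller than $s$.

To pass from $c_*$ to $c'$, we use the following consequence of Harnack's inequality. Let $H$ be holomorphic on $D(c_*,s)$, with $0<|H|<1$ and $|H(c_*)|\ge e^{-Cn}$. Then $|H'/H|\le Cn/s$ on $D(c_*,s/2)$, and so
\begin{equation}\label{eq:harnack}
H(c')=H(c_*)(1+o(1)).
\end{equation}
Apply this to $H(c)=\partial_\zeta\widetilde\Gamma(c,0,p_c)$ and put $\widetilde D=H(c')$. The chain rule at $c_*$ gives
\[
n^{-C}|D\mu_*^{-j}|\le|\widetilde D|\le n^C|D\mu_*^{-j}| .
\]
By (P2) and \eqref{eq:j}, we obtain
\[
n^{-C}|\lambda|^n\le|\widetilde D|\le n^C|\lambda|^n,\qquad
|\widetilde D|\ge n^{-C}|\mu|^{-2m-3j/2}\ge|\mu|^{-2\widetilde m}.
\]
Together, these inequalities imply $\widetilde m\ge5\delta n-C\log n$. Set
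\[
n'=n+\widehat m+m_0+1 .
\]
Then $(1+4\delta)n\le n'\le Cn$ and $\widetilde m\le2n'$. The number $s'=|\lambda|^{(1-\delta)n'}$ is at most $|\lambda|^{(1+2\delta)n}$. Hence $s'\le|\widetilde D|$ and $P(c',s')\subset P(c_*,s)$. So $(c',\widetilde\Gamma)$ is $n'$-prepared, and (i) holds.

\medskip\noindent\emph{Step 4: the return.}
The function $h=\widehat E(c',0,\cdot)$ is univalent on $\Delta$. It vanishes at $x'=T(c',0,p_{c'})$, and $x'=x+o(\rho)$. Apply \eqref{eq:harnack} to $\widehat\Gamma(c,0,y)-\widehat\Gamma(c,0,x)$. With \eqref{eq:gap}, this gives
\[
|h(y)+\lambda^n|\le2\kappa|\lambda|^n .
\]
The radius of $\Delta$ is at least $25K\rho$. By \eqref{eq:xy} and the distortion theorem,
\begin{equation}\label{eq:circle}
|h(\zeta)-h(y)|\ge\frac{|h(x')-h(y)|}{100K}\ge9\kappa|\lambda|^n\qquad\text{for }|\zeta-y|=\rho/20 .
\end{equation}

Let $|c-c'|\le|\lambda|^n/n$ and $(z,u)\in W_n(c)$. By (P3) for $\widehat\Gamma$,
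\[
|\widehat E(c,u,\zeta)-h(\zeta)-u|\le\eta|u|+o(|\lambda|^n).
\]
Since $z-\widehat\Gamma=(z-V)+\widehat E$, we deduce that
\[
\bigl|z-\widehat\Gamma(c,u,\zeta)-(h(\zeta)-h(y))\bigr|\le5\kappa|\lambda|^n\qquad(\zeta\in\Delta).
\]
By \eqref{eq:circle} and Rouch\'e's theorem, $z=\widehat\Gamma(c,u,\zeta)$ for some $\zeta\in D(y,\rho/20)$. In other words, $F_c^{\widehat m}(z,u)=(\zeta,\hat u)$ with $\hat u=\lambda^{\widehat m}u$. By \eqref{eq:deep}, the next iterate is
\[
\bigl(v(c+\ell(\hat u))+O(e^{-n^2/C}),\ \lambda\hat u\bigr).
\]
After $m_0$ more steps we reach $(V(c,u')+O(e^{-n^2/C}),u')$, where $u'=\lambda^{n'-n}u$. This point lies in $W_{n'}(c)$, because $n'\le Cn$.

Similarly, $\widehat E(c,0,\cdot)=h+o(|\lambda|^n)$ has a zero near $x'$. So the orbit of $(V(c,0),0)$ also passes over $\Delta$. Since $|y|\to\infty$ uniformly, (ii) follows.

\medskip\noindent\emph{Step 5: three choices.}
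For $\nu=0,1,2$, we may replace $L^j*A_i$ by $L^{j-\nu}*A_i*L^\nu$. This preserves \eqref{eq:gap} and all other estimates, except that the right-hand side of \eqref{eq:cprime} is multiplied by $\mu_*^\nu$. If $\mu$ is not real, the points $1,\mu,\mu^2$ are not collinear. As $\eta$ is small, the last assertion follows from \eqref{eq:j}.
\end{proof}

\section{Superattracting Fibers}\label{sec:super}

We now prove Theorem~\ref{thm:super}. The idea is to compare the images of a ball under $F$ with an orbit of open sets under $f(z)=e^z+c$. The comparison can only break down when the ball is mapped extremely close to $c$.

\begin{proof}[Proof of Theorem~\ref{thm:super}]
If $h\equiv0$, then $F$ is a product and Theorem~\ref{thm:EL} applies. So let $h$ have a zero of order $k\ge1$ at $0$. By Theorems~\ref{thm:EL} and~\ref{thm:bulge}, $\F(f)\times\{0\}\subset\F(F)$, and every component of $\F(F)$ that meets the fiber is preperiodic. Suppose that a component $\Omega$ meets the basin but is never mapped into such a component.

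Use a B\"ottcher coordinate near $0$, so that $g(w)=w^d$ with $d\ge2$. After replacing $\Omega$ by a later component of its orbit, we can choose a ball $B$ such that $10B$ is relatively compact in $\Omega$ and in the part of the coordinate domain where $0<|w|<1$. Put $\omega=k\log|w|$. Taking $B$ small, we have
\[
-1.01A\le\omega\le-A\quad\text{on }B
\]
for some $A>0$. Choose $\xi_\pm\in\frac12B$ with $\omega(\xi_+)>\omega(\xi_-)$, and define $\e$ by $10\e=\omega(\xi_+)-\omega(\xi_-)$. Then $\e\le A/1000$.

Write $F^n=(z_n,w_n)$ and $h_n=h(w_n)$, viewed as functions on $10B$. Then
\begin{equation}\label{eq:rec}
z_{n+1}=e^{z_n}+c+h_n,\qquad\partial_zz_{n+1}=e^{z_0+\dots+z_n}.
\end{equation}
For large $n$, the quantities $|h_n|$ and $d^{-n}|\nabla h_n|$ are comparable to $e^{\omega d^n}$.

No limit function $\phi$ of $(z_n)$ takes a value in $\F(f)$, by our assumption on $\Omega$. If $\phi$ were nonconstant, the functions $f^j\circ\phi$ would form a normal family, since they are limit functions too. The image of $\phi$ would then lie in $\F(f)$. Hence all limit functions are constants in $\J(f)\cup\{\infty\}$, and the spherical diameter of $z_n(10B)$ tends to $0$.

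\begin{claim}\label{claim:shadow}
Let $B'\Subset B''\subset B$ be concentric balls, and put
\[
t_j=\sup_{B''}|h_j|\big/\inf_{B''}|\nabla z_{j+1}| .
\]
If $t_n+\dots+t_{m-1}$ is less than the difference of their radii, then $f^{m-n}(z_n(B'))\subset z_m(B'')$. Moreover, $\sum_jt_j=\infty$.
\end{claim}

\begin{proof}
We have $f(z_j(\xi))=z_{j+1}(\xi)-h_j(\xi)$. Starting at $\xi$, follow the vector field $-h_j(\xi)\overline{\nabla z_{j+1}}/|\nabla z_{j+1}|^2$ for unit time. We reach a point $\xi'$ with $|\xi'-\xi|\le t_j$ and $z_{j+1}(\xi')=f(z_j(\xi))$. Induction gives the first assertion.

Suppose that $\sum t_j<\infty$. For some $n$, the inclusion then holds for all $m\ge n$. So the open set $z_n(B')$ lies in $\F(f)$, and its orbit accumulates only on $\J(f)\cup\{\infty\}$. By Theorem~\ref{thm:EL}, it lies in the basin of a parabolic cycle.

In a petal coordinate $Z=\mathrm{const}\cdot(z-p)^{-\nu}$ at a point $p$ of this cycle, a suitable iterate of $F$ acts as
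\[
Z\mapsto Z+1+O(|Z|^{-1/\nu})+O(|w||Z|^2).
\]
For large $R$, the bounded connected set $\{\re Z>R,\ |w|<|Z|^{-3}\}$ is thus invariant under this iterate. It lies in $\F(F)$ and meets the fiber. Along an orbit of $f$ in the petal, $Z$ grows linearly, whereas $w_m$ decays faster than exponentially. So $F^m(B'')$ meets this set for some $m$, contrary to our assumption.
\end{proof}

Call $n$ \emph{deep} if $\inf_B\re z_n\le-\e d^n$. There are infinitely many deep times. Otherwise \eqref{eq:rec} would give $|\partial_zz_{n+1}|\ge e^{-2\e d^n}/C$ on $B$, contradicting Claim~\ref{claim:shadow}.

For large deep $n$, the set $z_{n+1}(10B)$ is small and close to $c$. So $\re z_n<0$ on $10B$, and Harnack's inequality gives
\begin{equation}\label{eq:deeptime}
\re z_n\le-\e d^n/2\quad\text{on }B .
\end{equation}
Along the deep times, $z_{n+1+i}\to f^i(c)$ for each fixed $i\ge0$. Hence $c\in\J(f)$, and the gaps between consecutive deep times tend to infinity.

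By the \emph{filling} of a plane domain we mean its union with the interiors of all Jordan curves in it. The filling is simply connected.

\begin{claim}\label{claim:closing}
Fix concentric balls $B'\Subset B''\subset B$. Let $n$ be a sufficiently large deep time with $|\nabla z_{n+1}|\ge e^{-1.2Ad^n}$ on $B''$, and let $m$ be the next deep time. Then
\begin{equation}\label{eq:between}
|\nabla z_{j+1}|\ge e^{-0.7Ad^j}\quad\text{on }B''\qquad(n<j<m),
\end{equation}
and the filling of $z_{n+1}(B')$ does not contain $D(c,e^{-2Ad^n})$.
\end{claim}

\begin{proof}
If $n<j<m$ and $|\nabla z_j|\ge e^{-1.2Ad^{j-1}}$, then \eqref{eq:rec} and $d\ge2$ give
\[
|\nabla z_{j+1}|\ge e^{-(0.6A+\e)d^j}-Cd^je^{-Ad^j}\ge e^{-0.7Ad^j}.
\]
This proves \eqref{eq:between} by induction. By Claim~\ref{claim:shadow}, $f^{m-n-1}(z_{n+1}(B'))\subset z_m(B)$. By \eqref{eq:deeptime} and the maximum principle, $f^{m-n}$ then maps the filling of $z_{n+1}(B')$ into $D(c,e^{-\e d^m/2})$. Since $m-n$ is large, this disk is contained in $D(c,e^{-2Ad^n})$. If the filling contained the latter disk, $f^{m-n}$ would map that disk into itself. This is impossible because $c\in\J(f)$.
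\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:super} (continued).}
We show that, along the deep times,
\begin{equation}\label{eq:nottoodeep}
\re z_n\ge(\omega-o(1))d^n\quad\text{uniformly on }B .
\end{equation}
The functions $d^{-n}\re z_n$ are negative and pluriharmonic on $10B$, so subsequences converge locally uniformly, possibly to $-\infty$. If \eqref{eq:nottoodeep} fails, there are therefore $\e'>0$, a ball in $B$ and infinitely many deep $n$ such that, on this ball,
\[
z_{n+1}-c=h_n\bigl(1+O(e^{-\e'd^n})\bigr).
\]
By Cauchy's estimate, $|\nabla z_{n+1}|\ge e^{-1.2Ad^n}$ on a smaller concentric ball $B''$. If $(z,w)$ is its center, then
\[
\frac{z_{n+1}(z,we^{t/(kd^n)})-c}{h_n(w)}\to e^t
\]
locally uniformly in $t\in\CC$. So $z_{n+1}(\frac12B'')$ contains the circle of radius $|h_n(w)|>e^{-2Ad^n}$ around $c$. This contradicts Claim~\ref{claim:closing}, and \eqref{eq:nottoodeep} follows.

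Let $n$ be a large deep time. In $\re(z_0+\dots+z_{n-1})$, the times that are not deep contribute at least $-\e d^n$. The deep ones contribute at least $-o(d^n)$, by \eqref{eq:nottoodeep} and because their gaps tend to infinity. Hence, on $B$,
\begin{equation}\label{eq:vertical}
|\partial_zz_{n+1}|\ge|e^{z_n}|e^{-2\e d^n}\ge e^{(\omega-3\e)d^n}.
\end{equation}
So Claim~\ref{claim:closing} applies with $B'=\frac34B$ and $B''=B$. It gives a point $c_n\in D(c,e^{-2Ad^n})$ outside the filling of $z_{n+1}(\frac34B)$. As the filling is simply connected, the Schwarz lemma and Koebe's theorem yield $|\nabla z_{n+1}|\le C|z_{n+1}-c_n|$ on $\frac12B$. In particular, the values of $|z_{n+1}-c_n|$ at $\xi_+$ and $\xi_-$ are comparable. Using \eqref{eq:vertical} at $\xi_+$, we find
\[
e^{(\omega(\xi_-)+7\e)d^n}\le C|z_{n+1}(\xi_-)-c_n|\le C\bigl(|e^{z_n(\xi_-)}|+e^{\omega(\xi_-)d^n}\bigr).
\]
Therefore $\re z_n(\xi_-)\ge(\omega(\xi_-)+6\e)d^n$ for all large deep $n$.

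Along the deep times, the functions $d^{-n}\re z_n$ are bounded on $B$, and hence equicontinuous near $\xi_-$. So there is a fixed ball $B''$ around $\xi_-$ on which $\re z_n\ge(\sup_{B''}\omega+5\e)d^n$. For this ball, \eqref{eq:vertical} gives $t_n\le Ce^{-3\e d^n}$ at all large deep times. At all other large times, \eqref{eq:between} gives $t_j\le Ce^{-0.3Ad^j}$. Thus $\sum t_j<\infty$, which contradicts Claim~\ref{claim:shadow} and completes the proof.
\end{proof}

\end{document}
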